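# Associated empirical processes: The exact rank correlation condition for Donsker's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical process of a stationary associated sequence is known to converge weakly when the Spearman autocorrelations are $O(k^{-b})$ with $b>4$. The optimal condition has remained unknown. We determine it, for sequences and for random fields on $\mathbb Z^d$. If $R(m)$ is the sum of the rank autocovariances at lags of size at least $m$, then Donsker's theorem holds whenever $\sum_m m^{d/2-1}R(m)^{1/2}<\infty$. For every rate violating this condition, there is an associated field whose empirical process diverges at the median. In particular, the critical exponent for sequences is $b=2$. The proof treats the copula covariance kernel as a positive measure that spreads the rank correlation over the quantile levels.

## 1. Introduction

Association, introduced by Esary, Proschan and Walkup [7], is the standard notion of positive dependence. It covers increasing functions of independent variables and fields satisfying the FKG inequalities; see Bulinski and Shashkin [3]. Its appeal is that covariances alone control dependence. Thus Newman [13] showed that summable covariances imply the central limit theorem for stationary associated fields.

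The corresponding question for the empirical distribution function is harder, because its increments are not monotone in the observations. Consider a stationary associated sequence of uniform variables with $\operatorname{Cov}(U_0,U_k)=O(k^{-b})$. Yu [18] proved Donsker's theorem for $b>15/2$. Shao and Yu [16] lowered the requirement to $b>(3+\sqrt{33})/2$, and Louhichi [10] to $b>4$. Weaker conditions suffice in $L^p$ topologies (Oliveira and Suquet [14], Morel and Suquet [12]), but those do not cover Kolmogorov–Smirnov statistics. Related functional limit theorems for excursion volumes of random fields are due to Meschenmoser and Shashkin [11] and Demichev [6].

Much of that work bounds covariances of indicators by $C\operatorname{Cov}(U_0,U_k)^{1/3}$ (Bagai and Prakasa Rao [1]), which is summable over $\mathbb Z^d$ for $b>3d$. Demichev [5] raised the exponent $1/3$ to $1/2$, up to a logarithmic factor. This improves the conditions for finite-dimensional convergence, but does not by itself give tightness. We know of no general tightness result for exponents below $3d$, and of no matching converse.

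Our approach has a parallel in quantile spectral analysis. Kley, Volgushev, Dette and Hallin [9] describe serial dependence by the covariance kernel of the indicators $I\{U_t\le u\}$, and recover rank correlations as integrals of that kernel. They obtain process convergence by a chaining argument that stops at a resolution depending on the sample size. Under association the kernel is nonnegative. A bound on the rank correlation therefore limits the total dependence that all quantile levels can carry together.

This paper has two aims. The first is to turn that observation into a Donsker theorem valid for $b>2d$, and more precisely under the series condition of the abstract. The second is to show that no weaker condition on the rate of $R(m)$ suffices.

Section 2 gives the definitions. Section 3 states the main results, and Section 4 derives some consequences. Section 5 concludes. The main proofs are in the Appendix.

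## 2. Copula covariance kernels and rank autocovariances

Let $(X_t)_{t\in\mathbb Z^d}$ be a strictly stationary real-valued field with marginal distribution function $F$. It is *associated* if any two bounded, coordinatewise nondecreasing functions of finitely many $X_t$ have nonnegative covariance. If $F$ is continuous, the variables $U_t:=F(X_t)$ are uniform, and they inherit association. We study

$$
\mathbb G_n(u):=n^{-d/2}\sum_{t\in\{0,\dots,n-1\}^d}\bigl(I\{U_t\le u\}-u\bigr),\qquad u\in[0,1].
$$

Weak convergence, denoted by $\rightsquigarrow$, is understood as in van der Vaart and Wellner [17].

The *copula covariance kernel* and the *rank autocovariance* at lag $k$ are

$$
\gamma_k(u,v):=\operatorname{Cov}\bigl(I\{U_0\le u\},I\{U_k\le v\}\bigr),\qquad
r_k:=\operatorname{Cov}(U_0,U_k)=\int_0^1\!\!\int_0^1\gamma_k(u,v)\,du\,dv .
$$

The last equality is Hoeffding's identity, and $12r_k$ is Spearman's autocorrelation. Association gives $\gamma_k\ge0$. With $|k|$ the maximum norm, the coefficient of Cox and Grimmett [4] is

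$$
R(m):=\sum_{|k|\ge m}r_k .
$$

**Remark 2.1.** In [9], the joint cumulants of indicators of all orders are assumed to decay geometrically. Here the only quantitative assumption concerns $R$.

## 3. Asymptotic properties of associated empirical processes

We use two assumptions.

**(A)** The field $(X_t)$ is strictly stationary and associated, and $F$ is continuous.

**(S)** $\sum_{m\ge1}m^{d/2-1}R(m)^{1/2}<\infty$.

Since $R$ is monotone, (S) is equivalent to $\sum_j(2^{jd}R(2^j))^{1/2}<\infty$. We begin with the finite-dimensional distributions.

**Proposition 3.1.** *Under (A) and (S), the series $\Gamma(u,v):=\sum_k\gamma_k(u,v)$ converges uniformly on $[0,1]^2$. The finite-dimensional distributions of $\mathbb G_n$ converge to those of a centered Gaussian process $\mathbb G$ with covariance $\Gamma$.*

Up to the factor $(2\pi)^d$, $\Gamma$ is the copula spectral density kernel at frequency zero. The next two theorems are the main results.

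**Theorem 3.2.** *Under (A) and (S), $\mathbb G$ has a version with continuous paths, and $\mathbb G_n\rightsquigarrow\mathbb G$ in $\ell^\infty([0,1])$.*

**Theorem 3.3.** *Let $(\rho(m))_{m\ge1}$ be positive and nonincreasing, with $\sum_m m^{d/2-1}\rho(m)^{1/2}=\infty$. There is a field satisfying (A) such that*

$$
R(m)\le\rho(m)\quad(m\ge1),\qquad r_k\le|k|^{-d}\rho(|k|)\quad(k\ne0),
$$

*and $|\mathbb G_n(1/2)|\to\infty$ in probability.*

**Remark 3.1.** It follows that the condition

$$
r_k=O\bigl(|k|^{-2d}(\log|k|)^{-\beta}\bigr)
$$

guarantees Donsker's theorem if and only if $\beta>2$. The condition $r_k=O(|k|^{-b})$ does so if and only if $b>2d$.

**Remark 3.2.** Suppose $r_k\le\bar r_{|k|}$ with $\bar r$ nonincreasing. Then $R(2^j)^{1/2}\le C\sum_{i\ge j}(2^{id}\bar r_{2^i})^{1/2}$, so (S) follows from $\sum_{k\in\mathbb Z^d}\bar r_{|k|}^{1/2}<\infty$. For a sequence with decreasing covariances, the condition is simply $\sum_k\operatorname{Cov}(U_0,U_k)^{1/2}<\infty$.

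Theorem 3.2 rests on two inequalities, which need some notation. For $j\ge0$, put $N_j:=2^{jd}$ and

$$
\theta_j:=\sum_{i\ge0}2^{-|i-j|/8}\bigl\{(N_iR(2^i))^{1/2}+2^{-i}\bigr\},\qquad x_j:=(\theta_j/N_j)^{1/2}.
$$

Under (S),

$$
\sum_j\theta_j<\infty,\qquad 2^{-1/8}\le\frac{\theta_{j+1}}{\theta_j}\le2^{1/8},\qquad R(2^j)\le\theta_jx_j^2. \tag{3.1}
$$

Define measures on $\mathbb R$, carried by $[0,1]$, by

$$
\pi_j(I):=\frac1{\theta_jx_j^2}\sum_{|k|\ge2^j}\int_{I\cap[0,1]}\int_0^1\gamma_k(u,v)\,dv\,du,\qquad
\mu(I):=|I\cap[0,1]|+\sum_j\theta_j\pi_j(I).
$$

Then $\pi_j(\mathbb R)\le1$, and $\mu$ is finite and absolutely continuous.

A *$j$-cube* is a set $2^j(k+[0,1)^d)\cap\mathbb Z^d$ with index $k\in\mathbb Z^d$. For finite $A\subset\mathbb Z^d$, write

$$
S_Af:=\sum_{t\in A}\bigl(f(U_t)-\mathbb Ef(U_t)\bigr).
$$

A *hump* on a bounded interval $I$ is a quasi-concave function $f:\mathbb R\to[0,1]$ vanishing outside $I$. Quasi-concavity means that all sets $\{f>c\}$ are intervals.

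**Theorem 3.4.** *Assume (A) and (S). There are a constant $C$ and finite measures $\tau_J$, with $\tau_J(\mathbb R)\to0$ as $J\to\infty$, such that for every subset $A$ of a $J$-cube and every hump $f$ on an interval $I$:*

*(i) $\operatorname{Var}(S_Af)\le CN_J\,\mu(I)^{1/6}$;*

*(ii) if $\operatorname{Lip}(f)\le N_J^{1/2}/y$ for some $y>0$, then for all $\eta>0$,*

$$
\mathbb P\bigl(S_Af\le-\eta N_J^{1/2}\bigr)\le C\eta^{-24}\mu(I)^2+C\eta^{-7/2}y^{-1/2}\tau_J(I).
$$

**Remark 3.3.** Part (ii) concerns only the lower tail, for which $f$ may be replaced by a smoother minorant at a deterministic cost. Lower tails suffice, since an indicator can be approached monotonically from either side. Smoothing of indicators is standard in this literature [10, 16, 18]. Chaining with respect to a measure that dominates the variances was used by Rio [15, Chapter 7].

## 4. General marginals, quantiles and linear fields

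Let $\hat F_n$ be the empirical distribution function of $(X_t)_{t\in\{0,\dots,n-1\}^d}$. Continuity of $F$ can be dropped by using mid-ranks.

**Proposition 4.1.** *Let $(X_t)$ be strictly stationary and associated, and put $\bar F(x):=(F(x)+F(x-))/2$. Suppose that one of the following holds:*

*(a) condition (S) is satisfied with $r_k$ replaced by $\operatorname{Cov}(\bar F(X_0),\bar F(X_k))$;*

*(b) $X_0$ has a bounded density and finite variance, and (S) is satisfied with $r_k$ replaced by $\operatorname{Cov}(X_0,X_k)$.*

*Then $n^{d/2}(\hat F_n-F)$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight centered Gaussian process.*

*Proof.* Take i.i.d. uniform variables $V_t$, independent of the field, and set $U_t:=(1-V_t)F(X_t-)+V_tF(X_t)$. This is nondecreasing in $(X_t,V_t)$. Hence $(U_t)$ satisfies (A), with uniform marginals, and $X_t=F^{-1}(U_t)$ almost surely. Its covariances at nonzero lags are those in (a). Apply Theorem 3.2 and compose with $F$.

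Under (b), Hoeffding's identity and association give $\operatorname{Cov}(F(X_0),F(X_k))\le\operatorname{Lip}(F)^2\operatorname{Cov}(X_0,X_k)$, so (a) holds. ∎

For example, let $X_t=\sum_ka_k\varepsilon_{t-k}$, with centered square-integrable i.i.d. innovations and $0\le a_k=O(|k|^{-b})$, $b>2d$. Then (b) holds as soon as $X_0$ has a bounded density.

**Proposition 4.2.** *Assume (A) and (S), and let $\hat q_n$ be the empirical quantile function of the $U_t$. Then*

$$
\sup_{0<u\le1}\bigl|n^{d/2}(\hat q_n(u)-u)+\mathbb G_n(u)\bigr|=o_P(1).
$$

*Proof.* By Theorem 3.2, $\mathbb G_n$ is asymptotically equicontinuous, so its largest jump is $o_P(1)$. Therefore $n^{d/2}(\hat q_n(u)-u)=-\mathbb G_n(\hat q_n(u))+o_P(1)$ uniformly in $u$. This gives $\sup_u|\hat q_n(u)-u|=o_P(1)$, and equicontinuity yields the claim. ∎

## 5. Conclusions

Condition (S) is the exact rate condition on the rank autocovariances for Donsker's theorem under association, in every lattice dimension. For sequences, it lowers the sufficient exponent from $b>4$ in [10] to $b>2$, and $b=2$ is not enough.

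Exactness refers to the class of all fields with a given rate: an individual field may violate (S) and still satisfy Donsker's theorem. The proof uses the order structure of the real line. Vector-valued observations, and hence empirical copula processes, are not covered.

## Appendix: Proofs of the results of Section 3

Section A.1 derives Proposition 3.1 and Theorem 3.2 from Theorem 3.4, whose two parts are proved in Sections A.2 and A.3. Section A.4 constructs the counterexample. Three lemmas are deferred to Section A.5: a localized covariance inequality, a variance bound for functions living on a single scale, and a one-sided maximal inequality. Constants $C$ depend only on $d$ and the law of the field.

### A.1. Proofs of Proposition 3.1 and Theorem 3.2

*Finite-dimensional distributions.* By Theorem 3.4(i), the covariances

$$
\operatorname{Cov}(\mathbb G_n(u),\mathbb G_n(v))=\sum_k\gamma_k(u,v)\prod_{i=1}^d(1-|k_i|/n)_+
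$$

are uniformly bounded and equicontinuous. They increase to $\Gamma$, which is therefore finite and continuous. Dini's theorem gives uniform convergence of the series.

Newman's theorem [13] states that the normalized sums over cubes of a stationary associated field with summable covariances are asymptotically normal, with variance the sum of the covariances. It applies to $\sum_ia_iI\{U_t\le u_i\}$ whenever all $a_i\ge0$.

Any subsequential limit of $(\mathbb G_n(u_i))_i$ thus has normal coordinates, and hence an entire moment generating function. That function agrees with the required Gaussian one on the positive orthant, and so everywhere. This proves Proposition 3.1.

For tightness, let $J$ be minimal with $2^J\ge n$, and let $A=\{0,\dots,n-1\}^d$. Write $Z(f):=N_J^{-1/2}S_Af$ and $Z(u):=Z(1_{(-\infty,u]})$. Then $\mathbb G_n(u)$ equals $Z(u)$ times a factor in $[1,2^{d/2}]$. The main step is to show that, for fixed $0\le s<s'\le1$ and $0<\eta\le1$,

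$$
\limsup_n\mathbb P\Bigl(\inf_{u\in[s,s']}\bigl(Z(u)-Z(s)\bigr)\le-3\eta\Bigr)\le C\eta^{-24}\mu([s,s'])^2. \tag{A.1}
$$

*Step 1: an adapted partition.* Fix $\varepsilon\in(0,1)$ and put $h:=\varepsilon N_J^{-1/2}$. The intervals of level $l\ge0$ are $(k2^lh,(k+1)2^lh]$, $k\in\mathbb Z$. For such an interval $D=(a,a+\ell]$, set $D^*:=(a-3\ell,a+\ell]$. Let $\varphi_D$ equal $1$ on $(-\infty,a-\ell]$ and $0$ on $[a,\infty)$, and be linear on the *ramp* $[a-\ell,a]$.

If both endpoints of the ramp of $D'$ are at least the corresponding endpoints for $D$, then $\varphi_{D'}-\varphi_D$ is a hump. Its Lipschitz constant is at most $1/\min(|D|,|D'|)$.

Call an interval $D$ of level $l$ *light* if $\mu(D^*)\le2^{-l/8}$. For large $n$, all intervals of level $0$ are light. If $D=(a,a+\ell]$ is light and $l\ge1$, then both halves of $D$ and both halves of $(a-\ell,a]$ are light.

If $D$ meets $(0,1]$, then $\mu(D^*)\ge\min(|D|,1)$. A light interval meeting $(0,1]$ therefore has length at most $h^{1/9}$.

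Let $Q_1,\dots,Q_L$ be the maximal light intervals meeting $(0,1]$, listed from left to right, and put $Q_0=Q_{-1}=\varnothing$. They cover $(0,1]$. For $i\ge2$, the preceding observations show that $|Q_{i-1}|\ge|Q_i|/2$, and that the ramp of $Q_i$ lies in the closure of $Q_{i-2}\cup Q_{i-1}$. In particular, both endpoints of the ramps are nondecreasing in $i$.

Let $l_i$ be the level of $Q_i$. The parent of $Q_i$ is not light, and the sets $D^*$ of a given level cover each point four times. Hence at most $C2^{l/8}$ of the $Q_i$ have level $l$, and

$$
\sum_i2^{-l_i/4}\le C. \tag{A.2}
$$

Write $Q(u)$ for the $Q_i$ containing $u$, with $Q(0):=Q_1$.

*Step 2: between the cells.* Put

$$
w_i:=\mu(Q_{i-2}\cup Q_{i-1}\cup Q_i)+\tau_J(\mathbb R)^{1/2}(\varepsilon2^{l_i})^{-1/4}.
$$

For $i<i'$ and $0<\eta\le1$, Theorem 3.4(ii) with $y=\varepsilon2^{\min(l_i,l_{i'})}$ gives

$$
\mathbb P\bigl(Z(\varphi_{Q_{i'}})-Z(\varphi_{Q_i})\le-\eta\bigr)\le C\eta^{-24}(w_i+\dots+w_{i'})^2.
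$$

By (A.2), the weights of the cells from $Q(s)$ to $Q(s')$ sum to at most $3\mu([s,s'])+o(1)$. Lemma A.3 yields

$$
\limsup_n\mathbb P\Bigl(\inf_{u\in[s,s']}Z(\varphi_{Q(u)}-\varphi_{Q(s)})\le-\eta\Bigr)\le C\eta^{-24}\mu([s,s'])^2, \tag{A.3}
$$

with $C$ independent of $\varepsilon$.

Moreover, $1_{(-\infty,s]}-\varphi_{Q(s)}$ is a hump on an interval of length at most $2h^{1/9}$. By Theorem 3.4(i),

$$
Z(s)-Z(\varphi_{Q(s)})=o_P(1). \tag{A.4}
$$

*Step 3: within the cells.* For $u\in Q_i\cap(0,1]$, let $D_l$ be the interval of level $l$ containing $u$. Then

$$
1_{(-\infty,u]}-\varphi_{Q_i}=\bigl(1_{(-\infty,u]}-\varphi_{D_0}\bigr)+\sum_{l=1}^{l_i}\bigl(\varphi_{D_{l-1}}-\varphi_{D_l}\bigr).
$$

The first function is nonnegative with mean at most $2h$, so $Z$ applied to it is at least $-2\varepsilon$.

The $l$th summand is a hump on $D_l^*$. The interval $D_l$ is light, and each such interval produces two possible summands. Apply Theorem 3.4(ii) to all of them, with $y=\varepsilon2^{l-1}$ and threshold $\eta_l=\varepsilon2^{-l/400}$. Let $\beta_n\to0$ be the largest value of $\mu(D^*)$ over light intervals meeting $(0,1]$. The probability that $Z\le-\eta_l$ for some summand of some level $l$ is at most

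$$
C_\varepsilon\sum_{l\ge1}\Bigl(2^{3l/50}\min(2^{-l/8},\beta_n)+2^{-l/4}\tau_J(\mathbb R)\Bigr).
$$

This tends to zero by dominated convergence. Thus, for an absolute constant $C_1>1$, with probability tending to one,

$$
\inf_{u\in[0,1]}\bigl(Z(u)-Z(\varphi_{Q(u)})\bigr)\ge-C_1\varepsilon .
$$

Taking $\varepsilon=\eta/C_1$ and using (A.3) and (A.4) proves (A.1).

*Step 4: conclusion.* The field $(1-U_t)$ also satisfies (A) and (S), and its measure $\mu$ is the mirror image of the original one. Applying (A.1) to it gives the same bound for the event $\sup_{u\in[s,s']}(Z(u)-Z(s'))\ge3\eta$. Here we use that $Z$ is right-continuous and almost surely has no jump at $s'$.

The variable $\mathbb G(s')-\mathbb G(s)$ is normal with variance at most $C\mu([s,s'])^{1/6}$. By Proposition 3.1 and Markov's inequality of order $24$, the same bound holds for the event $|Z(s')-Z(s)|\ge\eta$.

The oscillation of $Z$ on $[s,s']$ therefore exceeds $7\eta$ with asymptotic probability at most $C\eta^{-24}\mu([s,s'])^2$. Divide $[0,1]$ into $m$ closed intervals of equal $\mu$-measure. These bounds sum to at most $C\eta^{-24}/m$, which proves asymptotic equicontinuity. Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8 of [17] complete the proof. ∎

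### A.2. Proof of part (i) of Theorem 3.4

Call two $j$-cubes *separated* if their indices differ by at least $2$ in maximum norm. Their distance then exceeds $2^j$. Define

$$
v_j(f):=N_j^{-1}\sup_A\operatorname{Var}(S_Af),\qquad c_j(f,g):=N_j^{-1}\sup_{A,B}|\operatorname{Cov}(S_Af,S_Bg)|.
$$

The first supremum is over subsets of a $j$-cube, and the second over subsets of two separated $j$-cubes. Then $c_j(f,g)^2\le v_j(f)v_j(g)$, and

$$
v_J(f)\le3^d\,\mathbb Ef(U_0)^2+6^d\sum_{j<J}c_j(f,f). \tag{A.5}
$$

To see this, note that pairs of sites at distance at most $1$ give the first term. For any other pair there is a unique $j<J$ such that their $j$-cubes are separated and their $(j+1)$-cubes are not. Each $j$-cube has at most $6^d$ such partners.

Let $I\subset[0,1]$ have length $\ell>0$, and put $T_l(u):=\min\{1,2^l\operatorname{dist}(u,I^c)/\ell\}$. Off the endpoints of $I$,

$$
1_I=T_1+\sum_{l\ge1}(T_{l+1}-T_l),
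$$

with bounded convergence. This writes $1_I$ as a sum of bumps in the sense of Lemma A.2. All vanish outside $I$, and there are at most two of each width $2^{-l}\ell$, $l\ge0$.

Let $f,f'$ be two of these bumps, of widths $zx_j$ and $z'x_j$. Lemmas A.2 and A.1 give

$$
c_j(f,f')\le C\theta_j\min\Bigl\{\sqrt{\omega(z)\omega(z')},\ \frac{\pi_j(I)}{zz'}\Bigr\}\le C\theta_j\,\pi_j(I)^{1/6}\kappa(z)\kappa(z'),
$$

where we used $\min(a,b)\le a^{5/6}b^{1/6}$ and set

$$
\kappa(z):=\omega(z)^{5/12}z^{-1/6}=\min(z^{1/24},z^{-1/16}).
$$

The sums of $\kappa$ over dyadic progressions are uniformly bounded. Hence $c_j(1_I,1_I)\le C\theta_j\pi_j(I)^{1/6}$. By (A.5) and Hölder's inequality,

$$
v_J(1_I)\le C|I|+C\Bigl(\sum_j\theta_j\Bigr)^{5/6}\Bigl(\sum_j\theta_j\pi_j(I)\Bigr)^{1/6}\le C\mu(I)^{1/6}.
$$

For a hump $f$, apply Minkowski's inequality to $f=\int_0^11_{\{f>c\}}\,dc$. ∎

### A.3. Proof of part (ii) of Theorem 3.4

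As in the inequality of Hoffmann-Jørgensen [8], we attribute a large deviation either to one block or to several blocks. The function is smoothed again at each step.

Put $w:=yN_J^{-1/2}$. Let $p_j(\lambda)$ be the supremum of $\mathbb P(S_Af\le-\lambda)$ over subsets $A$ of $j$-cubes and humps $f$ on $I$ with $\operatorname{Lip}(f)\le1/w$. Set $M:=12\cdot2^d$ and $\Lambda:=4M$. Choose an integer $b$ with $K:=2^{bd}\ge4\Lambda^7$.

Let $j\ge b$, take such $A$ and $f$, and define

$$
x:=\frac{\lambda}{4N_j},\qquad g(u):=\inf_{v\in\mathbb R}\bigl\{f(u+v)+|v|/x\bigr\}.
$$

Then $0\le g\le f$. As an infimum of quasi-concave functions, $g$ is a hump on $I$, and $\operatorname{Lip}(g)\le\min(1/w,1/x)$.

Also $g(u)\ge\min\{f(u-x),f(u+x)\}$. Each level set thus loses length at most $2x$, and $\int(f-g)\le2x$. Consequently $S_Af\le-\lambda$ implies $S_Ag\le-\lambda/2$.

Write $S_Ag=\xi_1+\dots+\xi_K$ according to the $(j-b)$-cubes. If this sum is at most $-\lambda/2$, then either some $\xi_i\le-\lambda/\Lambda$, or at least $M$ of the $\xi_i$ are at most $-\lambda/(4K)$. The first event has probability at most $Kp_{j-b}(\lambda/\Lambda)$. On the second, twelve of the cubes concerned have indices congruent modulo $2$, and so are pairwise separated.

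Let $\chi$ equal $1$ to the left of $-\lambda/(4K)$ and $0$ to the right of $-\lambda/(8K)$, and be linear in between. By part (i),

$$
\mathbb E\chi(\xi_i)\le CN_j\,\mu(I)^{1/6}\lambda^{-2}.
$$

For twelve pairwise separated cubes, split off one factor at a time using Lemma A.1. Since $N_{j-b}x_{j-b}^2=\theta_{j-b}$, this gives

$$
\mathbb E\prod_i\chi(\xi_i)\le\prod_i\mathbb E\chi(\xi_i)+C\lambda^{-2}\operatorname{Lip}(g)^2\,\theta_{j-b}^2\,\pi_{j-b}(I).
$$

The number of choices of the twelve cubes depends only on $d$, and $\operatorname{Lip}(g)^2\le w^{-1/2}x^{-3/2}$. Therefore

$$
p_j(\lambda)\le Kp_{j-b}(\lambda/\Lambda)+C\mu(I)^2\Bigl(\frac{N_j}{\lambda^2}\Bigr)^{12}+C\frac{N_j^{3/2}}{w^{1/2}\lambda^{7/2}}\,\theta_{j-b}^2\,\pi_{j-b}(I). \tag{A.6}
$$

For $j<b$ we have $S_Af\ge-K|I\cap[0,1]|$. Then $p_j(\lambda)\le(K|I\cap[0,1]|/\lambda)^{24}$, which is bounded by the middle term of (A.6).

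Iterate (A.6) from $j=J$ and $\lambda=\eta N_J^{1/2}$. Each step multiplies the coefficient of $\mu(I)^2$ by $\Lambda^{24}/K^{11}\le1/2$. It multiplies the coefficient of $\theta^2\pi(I)$ by $(\Lambda^7/K)^{1/2}\le1/2$. The claim follows with

$$
\tau_J:=\sum_{1\le i\le J/b}2^{-i}\theta_{J-ib}^2\,\pi_{J-ib}.
$$

Its total mass tends to zero because $\theta_j\to0$. ∎

### A.4. Proof of Theorem 3.3

*Choice of scales.* Put $e_j:=\min\{\rho(2^j),N_j^{-1}\}$. Then $e_j\downarrow0$ and $\sum_j(N_je_j)^{1/2}=\infty$. Group the indices $j$ according to the integer $i$ for which $16^{-i-1}<e_j\le16^{-i}$. Each nonempty group is a finite run of integers, and contributes to the series at most $C$ times its last term.

Keep the last indices of the groups with $i$ of a suitable parity. This gives a set $\mathcal J$ such that

$$
\sum_{j\in\mathcal J}(N_je_j)^{1/2}=\infty, \tag{A.7}
$$

and $e_j$ decreases by a factor of at least $16$ from one element of $\mathcal J$ to the next. For $j\in\mathcal J$, set

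$$
w_j:=\tfrac12(e_j/N_j)^{1/4},\qquad b_j(u):=\min\bigl\{w_j/2,\ (w_j-|u-1/2|)_+\bigr\}.
$$

The $w_j$ are at most $1/2$ and at least halve at each step. The derivatives $b_j'$ are thus bounded by $1$ and have essentially disjoint supports. For every sequence of signs $\zeta=(\zeta_j)$,

$$
F_\zeta(u):=u-\sum_{j\in\mathcal J}\zeta_jb_j(u)
$$

is therefore a distribution function on $[0,1]$. It is nonincreasing in each $\zeta_j$.

*The field.* Take standard normal variables $Y_{j,t}$ and uniform variables $V_t$, all independent. Let $\zeta_{j,t}$ be the sign of the sum of the $Y_{j,s}$ over $s\in t+\{0,\dots,2^j-1\}^d$. With $\zeta_t:=(\zeta_{j,t})_j$, define

$$
U_t:=F_{\zeta_t}^{-1}(V_t).
$$

This field is stationary. It is a nondecreasing function of independent variables, and so is associated [7]. Its marginals are uniform because $\mathbb E\zeta_{j,t}=0$.

*Covariances.* The arcsine formula for Gaussian signs gives

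$$
q_j(k):=\operatorname{Cov}(\zeta_{j,0},\zeta_{j,k})=\frac2\pi\arcsin\prod_{i=1}^d(1-2^{-j}|k_i|)_+ .
$$

Hence $q_j(k)=0$ for $|k|\ge2^j$, and $(2/\pi)N_j\le\sum_kq_j(k)\le N_j$. Conditioning on the signs and using $\int b_j\le w_j^2$, we obtain, for $k\neq0$,

$$
r_k=\sum_{j\in\mathcal J}\Bigl(\int b_j\Bigr)^2q_j(k)\le\sum_{j\in\mathcal J}\frac{e_j}{16N_j}\,q_j(k).
$$

Since $\sum_{j\in\mathcal J,\,2^j>m}e_j\le(16/15)\rho(m)$, both covariance bounds follow.

*Divergence.* We have

$$
\mathbb G_n(1/2)=-\sum_{j\in\mathcal J}W_{n,j}+\Delta_n,\qquad W_{n,j}:=\frac{w_j}2\,n^{-d/2}\sum_t\zeta_{j,t},
$$

where $\mathbb E\Delta_n^2\le1/4$ by conditional independence. The $W_{n,j}$ are independent across $j$. By Newman's theorem, each is asymptotically normal with variance at least $w_j^2N_j/(2\pi)=(N_je_j)^{1/2}/(8\pi)$.

By (A.7), finite sums of the $W_{n,j}$ have normal limits with arbitrarily large variance. Adding an independent variable cannot increase the largest probability of an interval of given length. Thus $|\sum_jW_{n,j}|\to\infty$ in probability, and the same holds for $|\mathbb G_n(1/2)|$. ∎

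### A.5. Details for the proofs of Theorems 3.2 and 3.4

The first lemma uses Newman's domination argument [13], keeping track of where the function varies.

**Lemma A.1.** *Assume (A) and (S). Let $A,B\subset\mathbb Z^d$ be finite sets at distance at least $2^j$. Let $f,g$ be Lipschitz, with $f$ vanishing outside an interval $I$. Let $\Phi$ and $\Psi$ be functions of $(f(U_t))_{t\in A}$ and $(g(U_t))_{t\in B}$, respectively, that are $1$-Lipschitz in each argument. Then*

$$
|\operatorname{Cov}(\Phi,\Psi)|\le|A|\,\theta_jx_j^2\operatorname{Lip}(f)\operatorname{Lip}(g)\,\pi_j(I).
$$

*Proof.* Put $\Phi^*:=\operatorname{Lip}(f)\sum_{t\in A}|I\cap[0,U_t]|$ and $\Psi^*:=\operatorname{Lip}(g)\sum_{t\in B}U_t$. The functions $\Phi^*\pm\Phi$ and $\Psi^*\pm\Psi$ are nondecreasing in the $U_t$. Adding the inequalities

$$
\operatorname{Cov}(\Phi^*+\Phi,\Psi^*\mp\Psi)\ge0,\qquad\operatorname{Cov}(\Phi^*-\Phi,\Psi^*\pm\Psi)\ge0
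$$

gives $|\operatorname{Cov}(\Phi,\Psi)|\le\operatorname{Cov}(\Phi^*,\Psi^*)$. Conclude by Hoeffding's identity, $\gamma_k\ge0$, and the definition of $\pi_j$. ∎

A *bump of width $\delta$* is a function $f$ that vanishes outside an interval of length $\delta$ and satisfies $|f|\le1$ and $\operatorname{Lip}(f)\le4/\delta$. Put $\omega(z):=\min(z^{1/2},z^{1/4})$. The difference between these two exponents is what avoids a logarithmic loss in Section A.2.

**Lemma A.2.** *Assume (A) and (S). For all $j\ge0$, $\delta>0$ and bumps $f$ of width $\delta$,*

$$
v_j(f)\le C\theta_j\,\omega(\delta/x_j).
$$

*Proof.* Fix $J$, and let $H\ge1$ be the smallest constant for which the inequality holds for all $j\le J$ and all bumps. It is finite because $v_j(f)\le N_j\min(\delta,1)$. We show that $H\le CH^{4/5}$, with $C$ independent of $J$.

Let $j\le J$ and $z:=\delta/x_j$. If $z>1/2$, Lemma A.1 gives $c_j(f,f)\le16\theta_jz^{-2}\le C\theta_j\omega(z)$.

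Suppose that $z\le1/2$. For $y\ge1$, put $w:=yx_j\ge2\delta$, and choose a bump $g$ of width $w$ with $g\ge|f|$. For subsets $A,B$ of separated $j$-cubes, define

$$
W_A:=\frac1{N_j}\sum_{t\in A}|f(U_t)|,\qquad G_A:=\frac1{N_j}\sum_{t\in A}g(U_t),\qquad T_A:=(G_A-2w)_+,
$$

and likewise for $B$. Since $0\le W_A\le G_A$ and $0\le W_B\le G_B$,

$$
W_AW_B\le2w(W_A+W_B)+T_AT_B .
$$

We have $\mathbb EW_A\le\delta$ and $\mathbb EG_A\le w$. The inequality $(a-w)_+\le a^2/(4w)$ and the definition of $H$ give

$$
\mathbb ET_A\le\frac{\operatorname{Var}(G_A)}{4w}\le\frac{H\theta_jy^{1/4}}{4N_jw}.
$$

Lemma A.1 gives $\operatorname{Cov}(T_A,T_B)\le16\theta_j/(N_jy^2)$. Using $N_jx_j^2=\theta_j$, we obtain

$$
\frac{|\operatorname{Cov}(S_Af,S_Bf)|}{N_j}\le N_j\bigl(\mathbb E[W_AW_B]+\delta^2\bigr)\le\theta_j\bigl(5yz+17H^2y^{-3/2}\bigr).
$$

With $y=(H^2/z)^{2/5}$, the right-hand side equals $22H^{4/5}\theta_jz^{3/5}$. In both cases, therefore,

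$$
c_j(f,f)\le CH^{4/5}a_j,\qquad a_j:=\theta_j\,\omega(\delta/x_j).
$$

Since $\omega(qz)\ge q^{1/4}\omega(z)$ for $q\ge1$, (3.1) gives

$$
a_{j+1}/a_j\ge(\theta_{j+1}/\theta_j)^{7/8}\,2^{d/8}\ge2^{1/64}.
$$

Also $\mathbb Ef(U_0)^2\le\min(\delta,1)\le Ca_0$. Now (A.5) yields $v_j(f)\le CH^{4/5}a_j$ for all $j\le J$. Hence $H\le CH^{4/5}$, and $H$ is bounded independently of $J$. ∎

The last lemma is a one-sided form of Billingsley's maximal inequality [2, Section 12], proved by the same bisection.

**Lemma A.3.** *Let $Z_1,\dots,Z_L$ be random variables and let $w_1,\dots,w_L\ge0$. Suppose that*

$$
\mathbb P(Z_{i'}-Z_i\le-\eta)\le\eta^{-24}(w_i+\dots+w_{i'})^2
$$

*for all $i<i'$ and $0<\eta\le1$. Then, with an absolute constant $C$,*

$$
\mathbb P\Bigl(\min_i(Z_i-Z_1)\le-\eta\Bigr)\le C\eta^{-24}\Bigl(\sum_iw_i\Bigr)^2,\qquad0<\eta\le1.
$$

*Proof.* Put $u_i:=w_{i-1}+w_i$ for $i\ge2$, and $u:=\sum_{i\ge2}u_i$. The hypothesis then holds with $u_{i+1}+\dots+u_{i'}$ in place of $w_i+\dots+w_{i'}$. Under this form of the hypothesis, we prove the bound $C_0\eta^{-24}u^2$ by induction on $L$. Here $C_0:=4a^{-24}$, where $a\in(0,1)$ solves $(1-a)^{-24}=2$.

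The case $L=1$ is trivial. For $L\ge2$, choose $m\in\{2,\dots,L\}$ such that $\sum_{i<m}u_i$ and $\sum_{i>m}u_i$ are both at most $u/2$. The event in question implies one of

$$
\min_{i<m}(Z_i-Z_1)\le-\eta,\qquad Z_m-Z_1\le-a\eta,\qquad\min_{i\ge m}(Z_i-Z_m)\le-(1-a)\eta .
$$

Their probabilities sum to at most $\eta^{-24}u^2(C_0/4+a^{-24}+C_0/2)=C_0\eta^{-24}u^2$. ∎
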